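\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}_0}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Eb}{\overline{E}}

\title{Absence of metastability in a hard device\\ by direct energy comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grabovsky and Truskinovsky proved that if the quasiconvex envelope of an energy density is a convex function plus a null-Lagrangian, then all Lipschitz strong local minimizers of the Dirichlet problem are global. We give a short self-contained proof that compares energies and never differentiates them. Its only analytic tools are Lebesgue points and Fatou's lemma, and it needs only continuity of the energy density. We also rederive their example with many global minimizers and their sufficiency theorem for star-shaped domains.
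\end{abstract}

\section{Introduction}

An elastic configuration is \emph{metastable} if it minimizes the energy among uniformly close competitors, but not among all competitors. In a soft device such states can be produced by incompatible energy wells \cite{BJ}. In a hard device, that is, under Dirichlet boundary conditions, they can be produced by the topology of the body \cite{T05}. On the other hand, affine data on a star-shaped domain lead to uniqueness when the energy is strictly quasiconvex \cite{KS,T03}.

Grabovsky and Truskinovsky \cite{GT} found materials with incompatible wells that have no metastable states in a hard device, whatever the domain and the boundary data. Their example is the geometrically linear Hadamard material
\begin{equation}\label{W0}
W_0(H)=f(\Tr H)+\mu\Big|\frac{H+H^t}{2}-\frac{\Tr H}{d}I\Big|^2,\qquad \mu>0,
\end{equation}
where $H$ is the $d\times d$ displacement gradient and $f$ is a double-well potential. Their main theorem \cite[Theorem~2.5]{GT} excludes metastability for every density $W$ whose quasiconvex envelope has the form
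\begin{equation}\label{class}
QW=N+C,\qquad N\text{ a null-Lagrangian},\quad C\text{ convex}.
\end{equation}

The proof in \cite{GT} passes through stresses. It first quotes from \cite[Proposition~4.1]{T05} that a strong local minimizer $u$ satisfies $W(\nabla u)=QW(\nabla u)$ a.e. It then takes the Euler--Lagrange equation for $W$, transfers it to $QW$ by matching derivatives on the set $\{W=QW\}$, and removes the stress of $N$. Finally, it integrates the tangent plane inequality for $C$ by parts. These steps use the differentiability of $W$ and $C$. The later results on metastability in \cite{GT25,GT26} also start from the equilibrium equations.

Here we show that all of these steps can be dropped. If $v$ is any competitor and $t>0$ is small, then
\begin{equation}\label{chain}
\int_\Omega W(\nabla u)\le\int_\Omega QW\big((1-t)\nabla u+t\nabla v\big)
\le(1-t)\int_\Omega W(\nabla u)+t\int_\Omega W(\nabla v),
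\end{equation}
and the theorem follows. The second inequality is immediate from \eqref{class}. We prove the first by minimizing separately in the cells of a fine grid and blowing up at a Lebesgue point. A blow-up of this kind is already needed for the necessary condition that \cite{GT} quotes. Thus the whole theorem is obtained for little more than the cost of that first step, and without smoothness or growth assumptions.

The ideas behind \eqref{chain} have a history. The first inequality is a form of the upper bound in Dacorogna's relaxation theorem \cite{D}, which we do not assume. The principle that local minimality passes to the relaxed energy is well known; it is mentioned in \cite{GT}, although the proof there takes the route described above. Blow-up at a point goes back to Meyers \cite{M}, and cell problems with the boundary values of a given field are the basis of the relaxation method of Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM}. Our contribution is to combine these ideas into a complete proof that needs no piecewise affine approximation, no covering theorem, and no theory of $QW$ beyond its definition.

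The paper is organized as follows. In Section~\ref{sec:local} we verify \eqref{class} for the material \eqref{W0} and then prove the main result, Theorem~\ref{th:main}. Its proof depends only on Lemma~\ref{lem:compare}. In Section~\ref{sec:global} we use the same lemma to make the sufficiency theorem for star-shaped domains \cite[Theorem~3.2]{GT} self-contained. Section~\ref{sec:many} recovers the multiplicity of global minimizers, and Section~\ref{sec:conc} contains our conclusions.

\section{Local minimizers}\label{sec:local}

Let $\Omega\subset\R^d$ be bounded and open, and let $W:\R^{m\times d}\to\R$ be continuous. We write $\Lip(D)$ for the set of Lipschitz maps $\R^d\to\R^m$ that vanish outside $D$. With $Q=(-\frac12,\frac12)^d$, the quasiconvex envelope is
\begin{equation}\label{QW}
QW(F)=\inf_{\psi\in\Lip(Q)}\int_Q W(F+\nabla\psi)\,dz.
\end{equation}
Clearly $QW\le W$. As an infimum of continuous functions, $QW$ is upper semicontinuous. Hence the energies
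\[
E[u]=\int_\Omega W(\nabla u)\,dx,\qquad \Eb[u]=\int_\Omega QW(\nabla u)\,dx
\]
are defined for every Lipschitz map $u:\overline\Omega\to\R^m$, and $-\infty\le\Eb[u]\le E[u]$.

The \emph{competitors} of $u$ are the Lipschitz maps with the same boundary values, that is, the elements of $u+\Lip(\Omega)$. We call $u$ a \emph{strong local minimizer} if for some $\delta>0$
\begin{equation}\label{slm}
E[u]\le E[v]\quad\text{for all competitors $v$ with }\|v-u\|_\infty\le2\delta,
\end{equation}
and a \emph{global minimizer} if $E[u]\le E[v]$ for all competitors. A \emph{null-Lagrangian} is a continuous function $N$ for which $\int_\Omega N(\nabla u)\,dx$ depends only on the boundary values of $u$, for instance a linear combination of minors.

We begin with the example, following the algebra of \cite[Theorem~2.1]{GT}. Put
\[
\Phi(\theta)=f(\theta)+\frac{d-1}{d}\mu\theta^2,\qquad 2J_2(H)=(\Tr H)^2-\Tr(H^2).
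\]
The function $J_2$ is the sum of the principal $2\times2$ minors, so it is a null-Lagrangian. Let $\Phi^{**}$ be the convex envelope of $\Phi$.

\begin{theorem}\label{th:envelope}
If $f$ is continuous and bounded below, then
\begin{equation}\label{QW0}
QW_0(H)=\Phi^{**}(\Tr H)+\frac\mu4|H-H^t|^2-2\mu J_2(H).
\end{equation}
In particular, $W_0$ satisfies \eqref{class}.
\end{theorem}

\begin{proof}
Since $\frac14|H+H^t|^2=\frac14|H-H^t|^2+\Tr(H^2)$, we have
\[
W_0(H)=\Phi(\Tr H)+\frac\mu4|H-H^t|^2-2\mu J_2(H).
\]
Let $\theta=\Tr H$, let $D$ be bounded and open, and let $\phi\in\Lip(D)$. As $\int_D\nabla\phi\,dx=0$,
\begin{equation}\label{split}
\frac1{|D|}\int_D W_0(H+\nabla\phi)\,dx=K[\phi]+\frac\mu4|H-H^t|^2-2\mu J_2(H),
\end{equation}
where
\[
K[\phi]=\frac1{|D|}\int_D\Big\{\Phi(\theta+\nabla\cdot\phi)+\frac\mu4|\nabla\phi-(\nabla\phi)^t|^2\Big\}dx.
\]
Jensen's inequality gives $K[\phi]\ge\Phi^{**}(\theta)$.

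For the opposite bound we use Hashin's coated spheres \cite{H}, which serve in \cite{GT} to construct minimizers. Let $\theta=\omega\theta_1+(1-\omega)\theta_2$ with $0<\omega<1$, and set
\begin{equation}\label{sphere}
\psi(x)=\frac{\theta-\theta_2}{d}\Big(\min\{\omega^{-1},|x|^{-d}\}-1\Big)_+\,x.
\end{equation}
This field is Lipschitz and vanishes outside the unit ball. It is radial, so its gradient is symmetric. Since $x/|x|^d$ is divergence-free, $\theta+\nabla\cdot\psi$ equals $\theta_1$ for $|x|^d<\omega$ and $\theta_2$ for $\omega<|x|^d<1$. By Vitali's theorem we can fill $D$, up to a null set, with disjoint balls $B(x_i,r_i)\subset D$. The field
\begin{equation}\label{hashin}
\phi(x)=\sum_i r_i\,\psi\Big(\frac{x-x_i}{r_i}\Big)
\end{equation}
has the Lipschitz constant of $\psi$, belongs to $\Lip(D)$, and satisfies $K[\phi]=\omega\Phi(\theta_1)+(1-\omega)\Phi(\theta_2)$. The infimum of these numbers over all such decompositions of $\theta$ is $\Phi^{**}(\theta)$. Taking $D=Q$ proves \eqref{QW0}.
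\end{proof}

We now return to an arbitrary continuous $W$.

\begin{lemma}\label{lem:compare}
If $u$ satisfies \eqref{slm}, then $E[u]\le\Eb[w]$ for every competitor $w$ with $\|w-u\|_\infty\le\delta$.
\end{lemma}

\begin{proof}
For $h=1,\frac12,\frac13,\dots$, cut $\Omega$, up to a null set, into the finitely many nonempty cells $D=\Omega\cap h(k+Q)$, $k\in\mathbb Z^d$. Define a step function $e_h$ by
\[
e_h|_D=\inf\Big\{\frac1{|D|}\int_D W(\nabla w+\nabla\phi)\,dx:\ \phi\in\Lip(D),\ \|\phi\|_\infty\le\delta\Big\}.
\]
Adding to $w$ one such $\phi$ in each cell gives a competitor within $2\delta$ of $u$. The choices in different cells are independent, so \eqref{slm} yields
\begin{equation}\label{cells}
E[u]\le\int_\Omega e_h\,dx.
\end{equation}

Almost every $x\in\Omega$ is a Lebesgue point of $\nabla w$ and lies in a cell for every $h$. For small $h$ this cell is a whole cube $x_h+hQ$, and $\nabla w(x_h+h\,\cdot)\to\nabla w(x)$ in $L^1(Q)$. Fix $\psi\in\Lip(Q)$. The field $\phi=h\psi((\cdot-x_h)/h)$ is admissible once $h\|\psi\|_\infty\le\delta$, and therefore
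\[
e_h(x)\le\int_Q W\big(\nabla w(x_h+hz)+\nabla\psi(z)\big)dz
\longrightarrow\int_Q W\big(\nabla w(x)+\nabla\psi(z)\big)dz.
\]
The limit holds because the gradients are bounded and $W$ is continuous. Taking the infimum over $\psi$, we get $\limsup_{h\to0}e_h(x)\le QW(\nabla w(x))$.

The choice $\phi=0$ shows that $e_h\le\|W(\nabla w)\|_\infty$. Fatou's lemma for functions bounded above now turns \eqref{cells} into $E[u]\le\Eb[w]$.
\end{proof}

The main theorem follows at once.

\begin{theorem}\label{th:main}
Let $W$ be continuous and satisfy \eqref{class}. Then, on any bounded open set and for any Dirichlet data, every Lipschitz strong local minimizer is a global minimizer.
\end{theorem}

\begin{proof}
Let $u$ satisfy \eqref{slm}, let $v$ be any competitor, and choose $t\in(0,1)$ with $t\|v-u\|_\infty\le\delta$. The integral of $N$ is the same for all competitors, so $\Eb$ is convex on them. By Lemma~\ref{lem:compare},
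\[
E[u]\le\Eb[(1-t)u+tv]\le(1-t)\Eb[u]+t\Eb[v]\le(1-t)E[u]+tE[v].
\]
Hence $E[u]\le E[v]$.
\end{proof}

In particular, the material \eqref{W0} has no metastable states in a hard device. This remains true when the wells of $f$ are corners or cusps, where no stress is defined.

\begin{remark}
Other choices of $w$ in Lemma~\ref{lem:compare} give other known facts. The choice $w=u$ gives $W(\nabla u)=QW(\nabla u)$ a.e., the starting point of \cite{GT}. Suppose next that $\Omega$ is star-shaped about the origin and $u=Fx+\phi$ with $\phi\in\Lip(\Omega)$. The dilation $w=Fx+t\phi(x/t)$, with $t<1$ close to $1$, gives
\[
E[u]\le t^dE[u]+(1-t^d)|\Omega|\,QW(F).
\]
Thus $E[u]\le|\Omega|QW(F)$, and $u$ is a global minimizer by \eqref{lower} below. This conclusion, which goes back to Taheri \cite{T03}, does not require \eqref{class}.
\end{remark}

\begin{remark}
The proof in \cite{GT} also shows that, under \eqref{class}, a weak solution $u$ of the Euler--Lagrange equation with $W(\nabla u)=QW(\nabla u)$ a.e. is a global minimizer. This too can be seen by comparing energies. For $\phi\in\Lip(\Omega)$ and $t>0$, the convexity of $\Eb$ and the equality $\Eb[u]=E[u]$ give
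\[
E[u+\phi]-E[u]\ge\Eb[u+\phi]-\Eb[u]\ge\frac{\Eb[u]-\Eb[u-t\phi]}{t}\ge\frac{E[u]-E[u-t\phi]}{t}.
\]
The last quotient tends to zero with $t$, since the first variation of $E$ vanishes at $u$.
\end{remark}

\section{Global minimizers}\label{sec:global}

In this section we drop \eqref{class} and consider affine data on a bounded Lipschitz domain $\Omega$. Every $v\in Fx+\Lip(\Omega)$ satisfies
\begin{equation}\label{lower}
E[v]\ge|\Omega|\,QW(F).
\end{equation}
To see this, fill $Q$ up to a null set with disjoint scaled translates of $\Omega$, copy $v-Fx$ into them as in \eqref{hashin}, and use the resulting field in \eqref{QW}.

We seek conditions for equality in \eqref{lower}. Denote the Piola and Eshelby tensors by
\[
P(G)=W_F(G),\qquad P^*(G)=W(G)I-G^tP(G).
\]
So that they are defined along a Lipschitz map $y$, we assume that $W$ is of class $C^1$ near the essential range of $\nabla y$. The set of locally stable gradients $\mathcal A=\{G:W(G)=QW(G)\}$ is closed, because $QW-W$ is nonpositive and upper semicontinuous. We write $\Omega_\epsilon=\{x\in\Omega:\dist(x,\partial\Omega)<\epsilon\}$.

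\begin{theorem}[{\cite[Theorem~3.2]{GT}}]\label{th:star}
Let $\Omega$ be a bounded star-shaped Lipschitz domain, and let $y:\overline\Omega\to\R^m$ be Lipschitz. Suppose that
\begin{itemize}
\item[(i)] $\nabla\cdot P(\nabla y)=0$ and $\nabla\cdot P^*(\nabla y)=0$ as distributions in $\Omega$;
\item[(ii)] $\nabla y\in\mathcal A$ a.e.;
\item[(iii)] $y=Fx$ on $\partial\Omega$;
\item[(iv)] $y\in C^1(\overline{\Omega_\epsilon};\R^m)$ for some $\epsilon>0$.
\end{itemize}
Then $E[y]=|\Omega|\,QW(F)$, and so $y$ is a global minimizer.
\end{theorem}

We keep the Clapeyron-type identity of \cite{KS,GT}. What changes is the estimate of its boundary term. In \cite{GT} this estimate rests on \cite[Lemma~4.2]{GT14} and on the rank-one convexity of $QW$. We obtain it by inserting into Lemma~\ref{lem:compare} a single lens-shaped variation, of the kind used by Graves \cite{G}.

\begin{lemma}\label{lem:lens}
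If $G\in\mathcal A$ and $W$ is differentiable at $G$, then for all $a\in\R^m$ and all unit vectors $n\in\R^d$
\[
QW(G+a\otimes n)\ge W(G)+P(G)n\cdot a.
\]
\end{lemma}

\begin{proof}
Let $\rho(x)=\dist(x,\R^d\setminus Q)$. For small $s>0$ put
\[
\sigma(x)=\min\{(n\cdot x)_+,\,s\rho(x)\},\qquad S=\{x:0<n\cdot x<s\rho(x)\}.
\]
Then $\nabla\sigma=n$ on $S$ and $|\nabla\sigma|\le s$ a.e. outside $S$. Since $\sigma$ vanishes outside $Q$, we have $\int_{Q\setminus S}\nabla\sigma\,dx=-|S|n$. Since $\rho\ge\frac14$ on $B(0,\frac14)$, we have $|S|\ge cs$ with $c>0$ independent of $s$.

The assumption $G\in\mathcal A$ says that $Gx$ is a global minimizer on $Q$. Apply Lemma~\ref{lem:compare} with $w=Gx+\sigma a$, and use $QW\le W$ outside $S$:
\begin{align*}
W(G)&\le|S|\,QW(G+a\otimes n)+\int_{Q\setminus S}W(G+a\otimes\nabla\sigma)\,dx\\
&=|S|\,QW(G+a\otimes n)+(1-|S|)W(G)-|S|\,P(G)n\cdot a+o(s).
\end{align*}
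Subtract $W(G)$, divide by $|S|$, and let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:star}]
Translating $x$ and $y$, we may assume that $\Omega$ is star-shaped about the origin. The outer normal $n$ then satisfies $x\cdot n\ge0$ a.e. on $\partial\Omega$.

Let $\eta_s=\min\{1,\dist(x,\R^d\setminus\Omega)/s\}$. The tensors in (i) are bounded, so we may test the two equations with the Lipschitz fields $\eta_sy$ and $\eta_sx$, respectively. Adding the results and using $\langle P,\nabla y\rangle+\Tr P^*=d\,W$, we obtain
\[
d\int_\Omega\eta_sW(\nabla y)\,dx=-\int_\Omega J\cdot\nabla\eta_s\,dx,\qquad
J=W(\nabla y)\,x+P(\nabla y)^t\big(y-(\nabla y)x\big).
\]
The measures $-\nabla\eta_s\,dx$ are supported in $\overline{\Omega_s}$ and have bounded mass, because $|\Omega_s|=O(s)$. By the divergence theorem they converge to $n\,dS$ as $s\to0$ when tested with smooth fields, and hence also with continuous ones. By (iv), $J$ is continuous on $\overline{\Omega_\epsilon}$. Therefore
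\begin{equation}\label{clap}
d\,E[y]=\int_{\partial\Omega}J\cdot n\,dS.
\end{equation}

Let $G=\nabla y(x)$, where $x\in\partial\Omega$. Since $\mathcal A$ is closed, (ii) and (iv) give $G\in\mathcal A$. By (iii), the tangential derivatives of $y-Fx$ vanish at a.e. such $x$. Hence $F=G+a\otimes n$ for some $a\in\R^m$, and $y-Gx=(x\cdot n)a$. Lemma~\ref{lem:lens} now gives
\[
J\cdot n=(x\cdot n)\big(W(G)+P(G)n\cdot a\big)\le(x\cdot n)\,QW(F).
\]
Since $\int_{\partial\Omega}x\cdot n\,dS=d|\Omega|$, identity \eqref{clap} yields $E[y]\le|\Omega|QW(F)$. The opposite inequality is \eqref{lower}.
\end{proof}

\section{Multiplicity of global minimizers}\label{sec:many}

We return to the material \eqref{W0} in the double-well case. Thus we assume that there is an affine function $\ell\le\Phi$, the common tangent, that touches $\Phi$ at exactly two points $\theta_1<\theta_2$. In \cite[Section~4]{GT} the minimizers with affine data are found from the equilibrium equations and Theorem~\ref{th:star}. They can be read off directly from \eqref{split}.

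\begin{theorem}
Let $\Omega$ be a nonempty bounded open set, and let $\theta_1<\Tr H<\theta_2$. A map $u=Hx+\phi$ with $\phi\in\Lip(\Omega)$ is a global minimizer for $W_0$ if and only if
\begin{equation}\label{opt}
\nabla\phi=(\nabla\phi)^t\quad\text{and}\quad\nabla\cdot u\in\{\theta_1,\theta_2\}\quad\text{a.e. in }\Omega.
\end{equation}
There are uncountably many such maps, and there are no other Lipschitz strong local minimizers with these boundary values.
\end{theorem}

\begin{proof}
By \eqref{split} with $D=\Omega$, we have to minimize $K[\phi]$. Since $\ell$ is affine and $\nabla\cdot\phi$ has mean zero,
\[
K[\phi]=\ell(\Tr H)+\frac1{|\Omega|}\int_\Omega\Big\{(\Phi-\ell)(\nabla\cdot u)+\frac\mu4|\nabla\phi-(\nabla\phi)^t|^2\Big\}dx.
\]
The integral is nonnegative, and it vanishes exactly when \eqref{opt} holds. Every field \eqref{hashin} built from $\theta_1$ and $\theta_2$ satisfies \eqref{opt}. Hence \eqref{opt} characterizes the global minimizers.

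Fix $x_1\in\Omega$. The packing in \eqref{hashin} may start with $B(x_1,r_1)$ for any small $r_1>0$. The largest ball about $x_1$ on which $\nabla\cdot u=\theta_1$ a.e. then has radius $\omega^{1/d}r_1$, so different values of $r_1$ give different minimizers. The last assertion follows from Theorems~\ref{th:envelope} and~\ref{th:main}.
\end{proof}

\section{Conclusions}\label{sec:conc}

Microstructure can be inserted into a configuration with an arbitrarily small change of displacement. A strong local minimizer must therefore withstand comparison with the relaxed energy of every nearby competitor. When the relaxed energy is convex on the competitors, this excludes metastability, and stresses play no part in the argument. The same comparison gives the pointwise stability condition, the absence of metastability for affine data on star-shaped domains, and the boundary inequality in the sufficiency theorem. The equilibrium equations are needed only where they replace local minimality as a hypothesis.

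\end{document}
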